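\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb F}
\newcommand{\CMSO}{\mathrm{CMSO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\heir}{\operatorname{heir}}

\title{\bfseries Logarithmic certificates suffice for CMSO properties\\
of graphs of bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
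\maketitle

\begin{abstract}
We prove that every counting monadic second-order property of graphs of
bounded rank-width, or equivalently bounded clique-width, has a
proof-labelling scheme with certificates of \(O(\log n)\) bits.  This is
optimal.  It improves the \(O(\log^2 n)\) bound of Fraigniaud, Mazoit,
Montealegre, Rapaport, and Todinca, and it extends to dense graphs the
logarithmic bound known for bounded tree-width.  The scheme also certifies
the rank-width bound itself and the optimality of a weighted solution.  The
proof shows that a connected graph of bounded rank-width has a rank
decomposition of bounded width whose tree can be routed through the graph
at bounded cost per vertex.  The tree is assembled from a laminar skeleton
with torsos of bounded linear width, inside a sparse graph of ports.
Coherent frames of actual vertices then allow the network to verify both its
edges and its non-edges, and a finite-state evaluation verifies the property.
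Finally, we show that no other vertex-minor-closed class admits such a
theorem: if the rank-width is unbounded, some monadic second-order property
needs \(\Omega(\sqrt n)\) bits.
\end{abstract}

\section{Introduction and main result}

Local certification asks how much must be stored at the vertices of a network
so that a global property can be checked by one exchange between neighbours.
The model is due to Korman, Kutten, and Peleg~\cite{KKP10}.  Its natural
threshold is \(\Theta(\log n)\) bits, which suffice for a spanning tree and
are already necessary for acyclicity~\cite{KKP10,GS16}.  A series of
meta-theorems aims to reach this threshold for all monadic second-order
properties at once.  Bousquet, Feuilloley, and Pierron reached it for bounded
tree-depth~\cite{BFP22}.  For bounded tree-width, Fraigniaud, Montealegre,
Rapaport, and Todinca obtained \(O(\log^2n)\) bits~\cite{FMRT24}.  The second
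logarithm was removed by Baterisna and Chang for bounded
path-width~\cite{BC25}, and then by Cook, Kim, and Masa\v r\'ik for bounded
tree-width~\cite{CKM25}.

For dense graphs the relevant parameters are clique-width and rank-width,
which are bounded on the same classes~\cite{OS06}.  Fraigniaud, Mazoit,
Montealegre, Rapaport, and Todinca certified every \(\MSO_1\) property of
graphs of bounded clique-width with \(O(\log^2n)\) bits, and they certified
cographs with \(O(\log n)\) bits~\cite{FMMRT23}.  To our knowledge, the gap
between their general bound and the lower bound \(\Omega(\log n)\) has
remained open.  The analogous problem in logic has just been resolved.
Kalampakas proved that recognizability and definability coincide at
rank-width two~\cite{Kal26}, and Siebertz extended his approach to construct
clique expressions by an \(\MSO\) transduction at every bounded
clique-width~\cite{Sie26}.  These results do not bound communication, since a
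formula can compare distant vertices and inspect non-edges for free.  This
paper closes the gap for certification.

Our conventions are as follows.  A \emph{network} is a connected finite simple
graph \(G\) with \(n\) vertices and distinct identifiers
\(\id(v)\in\{1,\ldots,n^c\}\), where \(c\) is fixed.  The input of a vertex is
a label from a fixed finite alphabet and, in weighted problems, an integer
weight of absolute value at most \(n^c\).  The logic \(\CMSO\) quantifies over
vertices and sets of vertices and has predicates for adjacency, for the
labels, and for cardinalities modulo fixed integers.  Without the last of
these it is called \(\MSO\).  A \emph{proof-labelling scheme of size \(s(n)\)}
for a property is a test run at every vertex.  The test at \(v\) sees the
identifier, input, and certificate of \(v\), and the certificates of the
neighbours of \(v\).  If the property holds, some assignment of certificates
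of at most \(s(n)\) bits makes all vertices accept.  If it fails, every
assignment, of any length, makes some vertex reject.

\begin{theorem}[Main theorem]\label{thm:main}
For every fixed \(k\), each of the following properties of a network \(G\)
has a proof-labelling scheme of size \(O(\log n)\):
\begin{enumerate}[label=\textup{(\roman*)}]
  \item \(\rw(G)\leq k\) and \(G\models\varphi\), for a fixed \(\CMSO\)
        sentence \(\varphi\);
  \item \(\rw(G)\leq k\), and the set \(X\) marked in the input satisfies
        \(\varphi(X)\) and has maximum weight among all sets that do, for a
        fixed \(\CMSO\) formula \(\varphi(X)\).
\end{enumerate}
\end{theorem}

The implied constants depend on \(k\), \(\varphi\), and \(c\).  Soundness
requires no promise on the network.  Rank-width is at most
clique-width~\cite{OS06}, so the theorem covers all graphs of clique-width at
most \(k\).  Forests have rank-width at most one, so the lower bound for
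acyclicity shows that the size is optimal for every \(k\geq1\).
Theorem~\ref{thm:dichotomy} adds that, among vertex-minor-closed classes,
bounded rank-width is exactly the condition for such a result.

The proof shares some ingredients with that of Kalampakas~\cite{Kal26}.  He builds a laminar
skeleton whose torsos have bounded linear width, replaces the blocks by ports,
names each interface by actual vertices chosen coherently along the tree, and
checks a finite-state run node by node.  We choose the skeleton so as to
control traffic, in place of definability, and for this reason we do not need
his flowers or canonical cores.  Sections~\ref{sec:linear}
and~\ref{sec:skeleton} route a decomposition tree through a sparse graph.  The
two-path argument used there, which halves the traffic entering a piece, is
due to Boja\'nczyk and Pilipczuk~\cite{BP16}.  Routing statements of this kind
also underlie~\cite{BC25,CKM25}.  We give a complete proof of the edge-cut
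form that we need, but we do not claim the sparse phenomenon as new.  The new
steps concern dense graphs.  Section~\ref{sec:ports} shows that a sparse port
graph can be routed in \(G\) at bounded cost and that it controls every
cut-rank of \(G\).  Section~\ref{sec:frames} shows how coherent frames verify
that the routed tree describes exactly the edges of the network.

\section{Routing preliminaries}

Auxiliary graphs may have parallel edges but no loops.  For
\(X\subseteq V(H)\), let \(\delta_H(X)\) be the set of edges with exactly one
end in \(X\); these are the \emph{boundary edges} of \(X\).  The
\emph{cutwidth} of an ordering of \(V(H)\) is the largest number of boundary
edges of a prefix, that is, of edges crossing one gap of the ordering.  The
cutwidth of \(H\) is the minimum over all orderings.

A \emph{decomposition tree} of a set \(V\) is a rooted tree with leaf set
\(V\) in which every inner node has exactly two children.  We write \(V_t\)
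for the set of leaves below a node \(t\).  For a simple graph \(G\), the
\emph{cut-rank} \(\rho_G(X)\) is the rank over \(\F_2\) of the adjacency
matrix between \(X\) and \(V(G)\setminus X\).  A \emph{rank decomposition} of
\(G\) is a decomposition tree of \(V(G)\), its \emph{width} is
\(\max_t\rho_G(V_t)\), and \(\rw(G)\) is the least possible width.

The \emph{classes at \(t\)} are the equivalence classes of the relation on
\(V_t\) of having the same neighbours outside \(V_t\).  There are at most
\(2^{\rho_G(V_t)}\) of them.  A class at \(t\) is contained in a class at the
parent of \(t\).  Two classes at sibling nodes are either complete or
anticomplete to each other.

\begin{definition}[Routing]
A \emph{routing} of a graph \(F\) in a graph \(H\) assigns to each node \(x\)
of \(F\) a \emph{host} \(h(x)\in V(H)\), and to each edge \(xy\) a walk from
\(h(x)\) to \(h(y)\), possibly of length zero.  If \(F\) is a decomposition
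tree of a subset of \(V(H)\), every leaf must be its own host.  A \emph{step}
is one traversal of an edge by one walk.  The \emph{congestion} of a family of
walks is the largest number of steps on one edge.  Its \emph{cost} is at most
\(b\) if each step can be charged to one of its two ends so that no vertex is
charged more than \(b\) times.
\end{definition}

Cost is the measure that matters for certification.  A step can be recorded at
the end to which it is charged, and the other end can read the record.  This
device is familiar from the certification of planar graphs~\cite{FFMRRT21}.

\begin{lemma}[Composition]\label{lem:composition}
A routing of \(F\) in \(H\) of congestion at most \(a\) and a routing of \(H\)
in \(G\) of cost at most \(b\) compose to a routing of \(F\) in \(G\) of cost
at most \(ab\).
\end{lemma}

\begin{proof}
Replace each step in \(H\) by the walk assigned to its edge.  Every such walk
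is used at most \(a\) times, and we repeat its charges.
\end{proof}

\begin{lemma}[Private leaves]\label{lem:private}
In a rooted forest whose inner nodes have at least two children, there are
pairwise edge-disjoint downward paths from the inner nodes to distinct leaves.
\end{lemma}

\begin{proof}
Order the children of every node.  From an inner node move to its second
child, and then follow first children down to a leaf.  Starting from any edge
of this path, we recover its origin by climbing up to and through the first
edge that does not lead to a first child.  Hence the paths are edge-disjoint.
Their last edges are distinct, and so are their leaves.
\end{proof}

\section{Cells, links, and the linear case}\label{sec:linear}

A \emph{sweep} of a graph is an ordering \(v_1,\ldots,v_r\) of its vertices
together with walks from \(v_i\) to \(v_{i+1}\), with indices modulo \(r\).
Its \emph{width} is the cutwidth of the ordering.  We regard the walks as one
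closed walk with a designated visit to each vertex.  An ordering of small
cutwidth need not support walks of small congestion: on a long cycle it may
alternate between the two halves.  We therefore construct a new ordering.

Let \(H\) be connected, and fix an ordering of cutwidth at most \(p\geq1\).
Every vertex has degree at most \(2p\).  Given a nonempty set
\(\Sigma\subseteq V(H)\), a \emph{cell} is a nonempty subset of
\(V(H)\setminus\Sigma\) that induces a connected subgraph and has at most
\(2p\) boundary edges in \(H\).  Singletons are cells, so
\(V(H)\setminus\Sigma\) has a partition into cells.  Put
\[
 \gamma=(4p+1)(2p+1).
\]

\begin{lemma}[Linking a minimum partition]\label{lem:cells}
Partition \(V(H)\setminus\Sigma\) into as few cells as possible, and select
one vertex in each cell.  There are paths from the selected vertices to
\(\Sigma\), one for each cell, with congestion at most \(\gamma\).
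\end{lemma}

\begin{proof}
By the integral max-flow min-cut theorem, it suffices to show that each
nonempty \(U\subseteq V(H)\setminus\Sigma\) meets at most
\(\gamma|\delta_H(U)|\) cells of the partition.  Let \(U^+\) be the union of
these cells.  A cell that meets \(U\) but is not contained in it is connected,
so it contains both ends of an edge of \(\delta_H(U)\).  There are thus at
most \(|\delta_H(U)|\) such cells.  Every boundary edge of \(U^+\) is a
boundary edge of \(U\) or of one of them, whence
\[
 |\delta_H(U^+)|\leq(2p+1)|\delta_H(U)|.
\]

Mark the vertices of \(U^+\) that are incident with \(\delta_H(U^+)\), and let
\(m\) be their number.  Since \(H\) is connected,
\(1\leq m\leq|\delta_H(U^+)|\).  Removing the marked vertices splits the
ordering into at most \(m+1\) intervals.  Let \(I\) be one of them.  A
boundary edge of \(U^+\cap I\) has its other end in \(U^+\), and therefore
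outside \(I\).  So \(U^+\cap I\) has at most \(2p\) boundary edges.  Each
component of \(H[U^+\cap I]\) is incident with at least one of them.  Hence
there are at most \(2p\) components, and each is a cell.

These components and the marked singletons partition \(U^+\) into at most
\(m+2p(m+1)\leq(4p+1)m\) cells.  By minimality, the original partition has no
more cells than this inside \(U^+\).  The two estimates give the claim.
\end{proof}

\begin{proposition}[Linear sweeps]\label{prop:sweep}
There are functions \(\alpha(p)=O(p^5)\) and \(\beta(p)=O(p^3)\) such that
every connected graph of cutwidth at most \(p\) has a sweep of width at most
\(\alpha(p)\) and congestion at most \(\beta(p)\).
\end{proposition}

\begin{proof}
We use induction on \(p\).  For \(p=0\) the graph has one vertex, and we take
\(\alpha(0)=\beta(0)=0\).  Let \(p\geq1\), and fix an ordering \(<\) of \(H\)
of cutwidth at most \(p\).

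Choose a path \(P\) from the first vertex to the last.  A vertex of \(P\) is a
\emph{record} if it is larger than all vertices preceding it on \(P\).  Let
\(\Sigma\) be the set of records.  The first edge of \(P\) that crosses a
given gap ends in a record.  Consequently \(H-\Sigma\) has cutwidth at most
\(p-1\).

Take a minimum partition of \(V(H)\setminus\Sigma\) into cells.  By induction,
each cell \(A\) has a sweep inside \(H[A]\).  Select the first vertex of that
sweep, and use Lemma~\ref{lem:cells} to obtain a path from it to a record
\(\sigma(A)\).  Call this path the \emph{link} of \(A\).

The new closed walk follows \(P\).  At each record \(\sigma\) it treats the
cells with \(\sigma(A)=\sigma\) in turn: it travels along the link, performs
the sweep of the cell, and comes back.  At the end it returns along \(P\).
The new ordering lists the records in increasing order, each followed by its
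cells in the orderings of their sweeps.  The congestion is at most
\[
 \beta(p):=\beta(p-1)+2\gamma+2.
\]

To bound the width, count each record \(\sigma\) as a singleton cell whose
link has length zero and ends at \(\sigma\).  Consider a prefix of the new
ordering that ends in a cell \(A_0\).  Put \(\sigma=\sigma(A_0)\), and let
\(\Gamma\) be the set of at most \(p\) edges crossing the gap of \(<\) just
after \(\sigma\).  Call a cell \(A\) \emph{exposed} if \(\sigma(A)=\sigma\),
or if an edge of \(\Gamma\) lies in \(H[A]\) or on the link of \(A\).  At most
\(2p\gamma+1\) cells satisfy the first condition, and at most
\(p(\gamma+1)\) satisfy the second.

At most \(\alpha(p-1)\) boundary edges of the prefix lie inside \(A_0\).  Any
other boundary edge \(e\) joins distinct cells \(A,B\) with
\(\sigma(A)\leq\sigma\leq\sigma(B)\).  Suppose that neither is exposed.  Then
\(\sigma(A)<\sigma<\sigma(B)\).  The two links, the two cells, and \(e\)
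contain a walk from \(\sigma(A)\) to \(\sigma(B)\).  This walk uses an edge of
\(\Gamma\), which can only be \(e\).  Since every cell has at most \(2p\)
boundary edges, the width is at most
\[
 \alpha(p):=\alpha(p-1)+p+2p(3p\gamma+p+1).
\]
Both recurrences have the stated growth, because \(\gamma=O(p^2)\).
\end{proof}

\section{Linear torsos and the routed laminar tree}\label{sec:skeleton}

\begin{definition}[Hierarchy]
A \emph{hierarchy of width \(w\)} in a connected graph \(H\) is a laminar
family \(\mathcal H\) of nonempty vertex sets that contains \(V(H)\) and all
singletons.  Every member must induce a connected subgraph, have at most \(w\)
boundary edges, and have at most \(w\) children in the inclusion tree of
\(\mathcal H\).
\end{definition}

Suppose that \(C\in\mathcal H\) is partitioned into members of \(\mathcal H\),
called \emph{pieces}.  The \emph{torso} is obtained from \(H[C]\) by
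contracting each piece to one vertex and deleting the loops.  It is connected
and has maximum degree at most \(w\).  The following lemma is an edge-cut
version of the two-path construction in~\cite{BP16}.

\begin{lemma}[Linear torso with two routes]\label{lem:torso}
Let \(C\in\mathcal H\) have at least two vertices, and let \(s,t\in C\),
possibly with \(s=t\).  Then \(C\) has a partition into at least two pieces,
among them \(\{s\}\) and \(\{t\}\), such that:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item the torso has two paths from \(\{s\}\) to \(\{t\}\) with no
        non-singleton piece in common;
  \item the torso has cutwidth at most \(2w^2+4w\).
\end{enumerate}
\end{lemma}

\begin{proof}
Call a member of \(\mathcal H\) contained in \(C\) \emph{unavoidable} if it
meets every \(s\)--\(t\) path of \(H[C]\).  The set \(C\) is unavoidable, as is
each of its members that contains \(s\) or \(t\).  Let the pieces be the
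maximal members inside \(C\) that are singletons or are not unavoidable.  They
partition \(C\), they include \(\{s\}\) and \(\{t\}\), and the parent of each
piece is unavoidable.

For (i), we may assume \(s\neq t\).  Give capacity two to the singleton pieces
and capacity one to the others.  No single non-singleton piece separates
\(\{s\}\) from \(\{t\}\) in the torso.  Menger's theorem with vertex
capacities yields the two paths.

For (ii), let \(M_1,\ldots,M_m\) be the minimal unavoidable members.  They are
pairwise disjoint, and we number them in the order in which a fixed
\(s\)--\(t\) path \(P\) first meets them.  Let \(S_i\) be the vertex set of
the component of \(H[C]-M_i\) containing \(s\), or the empty set if
\(s\in M_i\).  We claim that
\[
 M_j\subseteq S_i,\qquad M_i\cap S_j=\varnothing,\qquad S_j\subseteq S_i
 \qquad(j<i).
\tag{4.1}\label{eq:order}
\]
The first assertion holds because \(P\) reaches the connected set \(M_j\)
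before it meets \(M_i\).  If the second failed, each of \(M_i,M_j\) could be
reached from \(s\) while avoiding the other.  Go in this way to the one
containing the last vertex of \(P\) in \(M_i\cup M_j\), move inside it to that
vertex, and follow \(P\) to \(t\).  This avoids the other set, a
contradiction.  The third assertion follows from the second.

Each piece is contained in \(M_i\) or disjoint from it, so \(S_i\) is a union
of pieces.  Every edge of \(H[C]\) leaving \(S_i\) enters \(M_i\), so there
are at most \(w\) such edges.  Put \(S_0=\varnothing\) and \(S_{m+1}=C\), and
call \(S_{i+1}\setminus S_i\) the \(i\)-th \emph{block}, for
\(0\leq i\leq m\).

Let \(Q\) be a piece in the \(i\)-th block, with parent \(Y\).  We show that
\(Y\) contains \(M_i\) or \(M_{i+1}\), where an undefined set is omitted.
Being unavoidable, \(Y\) contains some \(M_j\).  If \(j<i\), then by
\eqref{eq:order} the connected set \(Y\) has vertices both inside and outside
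\(S_i\).  It therefore meets \(M_i\), and it contains \(M_i\) by laminarity
and minimality.  If \(j>i+1\), the same reasoning with \(S_{i+1}\) shows that
it contains \(M_{i+1}\).

Order the pieces block by block, and within a block by increasing depth in the
inclusion tree.  Consider a prefix that ends with a piece of depth \(d\) in
the \(i\)-th block.  At most \(2w\) of its boundary edges in the torso leave
\(S_i\) or \(S_{i+1}\).  All the others have both ends in the block.  The
pieces of depth \(d\) in the block are children of at most two members, so
they are incident with at most \(2w^2\) edges.  The deeper pieces of the block
lie in at most two members of depth \(d\).  These members contain no piece of
depth at most \(d\), so the remaining edges are among their at most \(2w\)
boundary edges.  The total is at most \(2w^2+4w\).
\end{proof}

We now apply the linear case to every torso of a skeleton chosen from the top
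down.  The skeleton may be arbitrarily deep.  The two routes prevent the
traffic from growing with its depth.

\begin{proposition}[Routed laminar tree]\label{prop:routed}
If \(H\) has a hierarchy of width \(w\geq1\), then \(V(H)\) has a
decomposition tree with \(|\delta_H(V_t)|=O(w^{10})\) for every node \(t\),
together with a routing in \(H\) of congestion \(O(w^9)\).
\end{proposition}

\begin{proof}
Put
\[
 p=2w^2+4w,\qquad a=w\beta(p)+1,\qquad L=2w^2(a+1).
\]
A \emph{gate} of \(C\in\mathcal H\) is a vertex of \(C\) incident with
\(\delta_H(C)\).  A \emph{request} for \(C\) is an unordered pair of gates,
possibly equal.  There are at most \(w^2\) different requests.  A gate of
\(C\) is also a gate of every smaller member that contains it.

We prove the following by induction on \(|C|\).  Suppose we are given a list
of at most \(L\) requests for \(C\) and, unless \(C=V(H)\), a gate \(g\).
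Then there is a decomposition tree \(T_C\) of \(C\) with
\(|\delta_H(V_t)|\leq\alpha(p)+w\) at every node, and there are
\begin{enumerate}[label=\textup{(\alph*)}]
  \item a routing of \(T_C\) in \(H[C]\),
  \item for each request on the list, a walk in \(H[C]\) between its gates,
        and
  \item if \(g\) is given, a walk in \(H[C]\) from \(g\) to the host of the
        root,
\end{enumerate}
with total congestion at most \(L+\beta(p)+1\).  The case \(C=V(H)\), with the
empty list, is the proposition.

For a singleton all walks have length zero, however many requests there are.
Otherwise let the list have length \(\ell\), and let \(\{s,t\}\) be its most
frequent request, with multiplicity \(m\geq\ell/w^2\).  If the list is empty,
choose any \(s=t\) in \(C\) and put \(m=0\).  Apply Lemma~\ref{lem:torso}, and
then apply Proposition~\ref{prop:sweep} to the torso.  This orders the pieces
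as \(Q_1,\ldots,Q_r\), with \(r\geq2\).  Let \(g_i\) be the gate at which the
sweep enters \(Q_i\) on its designated visit.

We first choose walks in the torso.  One is the sweep.  For the \(m\) copies
of \(\{s,t\}\), use the two paths of Lemma~\ref{lem:torso}(i), each at least
\(\lfloor m/2\rfloor\) times.  For every other request, use any path between
the pieces containing its gates.  If \(g\) is given, add a path from the piece
containing \(g\) to \(Q_r\), which is to serve the pair \(g,g_r\).  These
walks have congestion at most \(L+\beta(p)+1\) in the torso.

Each visit of one of these walks to a piece creates a request for that piece,
consisting of the gate at which the walk enters or starts and the gate at
which it leaves or ends.  The sweep visits a piece at most \(w\beta(p)\)
times, and each path visits it at most once.  A non-singleton piece is missed
by at least \(\lfloor m/2\rfloor\) of the paths for \(\{s,t\}\).  The number
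of requests it receives is therefore at most
\[
 \ell-\lfloor m/2\rfloor+a
 \leq L\Bigl(1-\frac1{2w^2}\Bigr)+\frac12+a<L.
\tag{4.2}\label{eq:load}
\]
Apply the induction hypothesis to each \(Q_i\), with these requests and the
gate \(g_i\).  Inserting the resulting walks at the visits lifts all the
chosen torso walks to \(H[C]\).

Let \(x_1\) be the root of \(T_{Q_1}\).  For \(2\leq i\leq r\), create a node
\(x_i\), hosted at \(g_i\), whose children are \(x_{i-1}\) and the root of
\(T_{Q_i}\).  The result is \(T_C\), with root \(x_r\).  Route the edge from
\(x_i\) to the root of \(T_{Q_i}\) along the walk (c) for \(Q_i\).  Route
\(x_{i-1}x_i\) along the lifted sweep from \(g_{i-1}\) to \(g_i\), preceded
when \(i=2\) by the reverse of the walk (c) for \(Q_1\).  The other lifted
paths supply (b) and (c) for \(C\).

Every walk obtained by induction has been used at most once, so the
congestion bound holds inside the pieces.  It was checked above for the edges
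between pieces.  Finally, the leaf set of \(x_i\) is
\(Q_1\cup\cdots\cup Q_i\).  It has at most \(\alpha(p)\) boundary edges in the
torso and at most \(w\) edges leaving \(C\).
\end{proof}

\section{From sparse port graphs to dense graphs}\label{sec:ports}

Let \(G\) be a connected graph with at least two vertices.  Fix a rank
decomposition \(D\) of width at most \(k\), and put \(\kappa=2^k\).  A class at
a node \(t\) is \emph{active} if it has a neighbour outside \(V_t\).  Such a
neighbour is adjacent to the whole class.  If a class is active at \(t\), then
so are the classes it contains at descendants of \(t\).

\begin{construction}[Port graph]\label{con:ports}
The vertices of \(H\), called \emph{ports}, are the pairs \((t,U)\) in which
\(U\) is an active class at \(t\).  A \emph{vertical edge} connects \((t,U)\)
to \((t^+,U^+)\) when \(t^+\) is the parent of \(t\) and \(U\subseteq U^+\).
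A \emph{join edge} connects \((t,U)\) to \((t',U')\) when \(t,t'\) are
siblings and \(U\) is complete to \(U'\).  We identify each \(v\in V(G)\) with
the port \((v,\{v\})\) at its leaf.
\end{construction}

This is a variant of the twin-models of~\cite{BNOST24}.  It is essential here
that inactive classes are omitted.  Their vertices may be far apart in \(G\),
whereas an active class always has a common neighbour.

Let \(uv\in E(G)\), and let \(t,t'\) be the siblings with \(u\in V_t\) and
\(v\in V_{t'}\).  The \emph{trace} from \(u\) to \(v\) is the path of \(H\)
that climbs through the classes of \(u\) to \(t\), takes a join edge, and
descends through the classes of \(v\).  Every port is connected to a vertex of
\(G\) by vertical edges, so the traces show that \(H\) is connected.

\begin{lemma}[Port hierarchy]\label{lem:port-hierarchy}
The graph \(H\) has a hierarchy of width \(4\kappa^2\).
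\end{lemma}

\begin{proof}
Let \(X_t\) be the set of ports at \(t\) and its descendants.  Take all
singletons and the vertex sets of all components of the graphs \(H[X_t]\).
This family is laminar, contains \(V(H)\), and consists of connected sets.
A port has degree at most \(3\kappa+1\).  Only the ports at \(t\) have edges
leaving \(X_t\), and each has at most \(\kappa+1\) of them.  Thus every member
has at most \(4\kappa^2\) boundary edges.

If \(t\) is not the root, every component of \(H[X_t]\) contains a port at
\(t\), so there are at most \(\kappa\) components.  For a non-singleton member
\(C\), choose the lowest \(t\) for which it is a component of \(H[X_t]\).
Then \(C\) is partitioned by components belonging to the two children of \(t\)
and by single ports at \(t\).  These are at most \(3\kappa\) proper subsets in
the family, so \(C\) has at most \(3\kappa\) children.
\end{proof}

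\begin{lemma}[Cut-rank from port cuts]\label{lem:port-rank}
For every \(X\subseteq V(H)\),
\[
 \rho_G(X\cap V(G))\leq2|\delta_H(X)|.
\]
\end{lemma}

\begin{proof}
For an edge of \(H\) with a chosen direction \(\vec e\), let
\(N_{\vec e}(u,v)=1\) if \(uv\in E(G)\) and the trace from \(u\) to \(v\)
traverses \(\vec e\), and let it be zero otherwise.  For a join edge from
\((t,U)\) to \((t',U')\), the support of this matrix is \(U\times U'\).  For a
vertical edge directed up from \((t,U)\) to \((t^+,U^+)\), it is
\(U\times Z\), where \(Z\) is the set of neighbours of \(U\) outside
\(V_{t^+}\).  Reversing the direction transposes the matrix.  Hence every
\(N_{\vec e}\) has rank at most one.

A trace from \(u\in X\) to \(v\notin X\) uses an odd number of edges of
\(\delta_H(X)\).  So the adjacency matrix of the cut is the sum over \(\F_2\)
of the corresponding submatrices of the \(N_{\vec e}\), where \(\vec e\) runs
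through both directions of these edges.
\end{proof}

\begin{lemma}[Routing the ports]\label{lem:port-routing}
There is a routing of \(H\) in \(G\) of cost at most \(10\kappa\) in which
every vertex of \(G\) is its own host.
\end{lemma}

\begin{proof}
Regarded as vertex sets, the active classes form a laminar family containing
all singletons.  Apply Lemma~\ref{lem:private} to its inclusion forest.  This
gives a vertex \(h(U)\in U\) for each set \(U\) of the family, with distinct
vertices for distinct non-singleton sets.  Each vertex is thus chosen by at
most two sets.  Host every port \((t,U)\) at \(h(U)\).  For a fixed set \(U\),
the nodes at which it is an active class form a vertical path of \(D\).  Let
\(\tau(U)\) be the top of that path.

Consider a vertical edge from \((t,U)\) to \((t^+,U^+)\).  If \(U=U^+\), use a
walk of length zero.  Otherwise choose a neighbour \(z\) of \(U^+\) outside
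\(V_{t^+}\) and use the walk
\[
 h(U),\ z,\ h(U^+).
\]
Charge its first step to \(h(U)\) and its second to \(h(U^+)\).  In
particular, the common neighbour \(z\) is not charged.  A given set is the
smaller one in at most one such edge, at the top of its path.  It is the
larger one in at most \(2\kappa\) such edges, at the bottom of its path.

Route a join edge between \((t,U)\) and \((t',U')\) along the edge
\(h(U)h(U')\) of \(G\).  After exchanging the two names if necessary, \(U'\)
is a class at \(\tau(U)\) or at its sibling.  This is immediate if
\(\tau(U)=t\) or \(\tau(U')=t'\).  In the remaining case both tops lie on the
path from the common parent to the root, and we choose the names so that
\(\tau(U)\) is not above \(\tau(U')\).  Charge the step to \(h(U)\).  Two sets
determine at most one join edge, so \(U\) is responsible for at most
\(2\kappa\) charges of this kind.

Altogether, a vertex is charged at most \(2(4\kappa+1)\leq10\kappa\) times.
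\end{proof}

\begin{theorem}[Routed rank decomposition]\label{thm:routed-rank}
Every connected graph \(G\) with at least two vertices and rank-width at most
\(k\) has a rank decomposition of width \(2^{O(k)}\) that can be routed in
\(G\) at cost \(2^{O(k)}\), with each vertex hosting its own leaf and at most
one inner node.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:port-hierarchy} and Proposition~\ref{prop:routed}, the set
\(V(H)\) has a decomposition tree whose leaf sets have \(2^{O(k)}\) boundary
edges, with a routing in \(H\) of congestion \(2^{O(k)}\).
Lemmas~\ref{lem:composition} and~\ref{lem:port-routing} turn this into a
routing in \(G\) of cost \(2^{O(k)}\).

Delete the nodes with no leaf of \(V(G)\) below them.  Suppress each node with
one child by concatenating its two walks, and discard the root as long as it
has one child.  The cost does not increase.  We obtain a rank decomposition
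\(T\) of \(G\), of width \(2^{O(k)}\) by Lemma~\ref{lem:port-rank}.

It remains to spread out the inner nodes.  Lemma~\ref{lem:private} gives
edge-disjoint paths \(P_x\) in \(T\) from the inner nodes \(x\) to distinct
leaves.  For a leaf let \(P_x\) have length zero.  Make the end of \(P_x\) the
new host of \(x\).  Route a tree edge \(xy\) by concatenating the old walks
along the reverse of \(P_x\), along \(xy\), and along \(P_y\).  Since \(T\)
has maximum degree three, each old walk is used at most four times.
\end{proof}

\section{Coherent frames and distributed evaluation}\label{sec:frames}

We now describe the scheme.  A vertex without neighbours is the entire network
and decides directly, so assume \(n\geq2\).  Every certificate begins with the
identifier of its owner, which the owner checks.  Thus a vertex knows the
identifiers of its neighbours.

Each vertex \(v\) declares a leaf named \((\id(v),0)\) and may declare an
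inner node named \((\id(v),1)\).  Each declared node \(t\) has a
\emph{label}, stored in the certificate of its host.  The label includes a
nonempty interval \(I_t\) of integers.  At a leaf \(v\), this interval must
consist of a single integer \(\pos(v)\).

\begin{lemma}[Virtual tree]\label{lem:virtual}
There is a local test with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If all vertices accept, the declared nodes form a decomposition tree
        of \(V(G)\).  The host of a node knows the labels of its children and
        whether it is the root.  Moreover, \(v\in V_t\) if and only if
        \(\pos(v)\in I_t\).
  \item Suppose a decomposition tree of \(V(G)\) has a routing of cost \(b\)
        with at most one inner node per host.  Give it labels of at most \(s\)
        bits, whose intervals come from numbering the leaves from left to
        right.  Then this labelled tree is obtained from accepted certificates
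        of \(O((b+1)(s+\log n))\) bits.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{token} consists of the name and label of a child and the name and
label of a parent.  All certificates contain an identifier \(\iota\), and
neighbours check that their values agree.  Every node other than
\((\iota,1)\) lists exactly one token as child, and \((\iota,1)\) lists none.
Every inner node lists exactly two tokens as parent, and a leaf lists none.
The host checks that its node appears in these tokens with the correct name
and label.  For an inner node it also checks that the intervals of the two
children partition its own.

A certificate further contains a list of \emph{step records}.  Each gives a
neighbour, a direction along the edge to that neighbour, and a token.  The
owner checks that the named vertex is a neighbour.  Both ends of the step can
then read the record.  For every token \(\theta\), a vertex \(v\) checks that
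\[
\begin{split}
 &\#\{\text{steps leaving \(v\) with \(\theta\)}\}
 -\#\{\text{steps entering \(v\) with \(\theta\)}\}\\
 &\quad=[\text{a node of \(v\) lists \(\theta\) as child}]
       -[\text{a node of \(v\) lists \(\theta\) as parent}],
\end{split}
\tag{6.1}\label{eq:flow}
\]
where a bracket equals one if its condition holds and zero otherwise.  Only
the finitely many tokens visible at \(v\) need to be examined.

Suppose that all vertices accept.  The left sides of \eqref{eq:flow} sum to
zero over the network.  Names are unique, so the child named in \(\theta\)
exists and lists \(\theta\) if and only if the parent does.  The listed tokens
therefore define a parent relation and carry the true labels.  Intervals grow
strictly from child to parent, so this relation is acyclic.  Since \(G\) is
connected, \(\iota\) is constant, and only one node can lack a parent.  This
gives a decomposition tree.  The assertion about positions follows from the
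partition condition, which proves (i).

For (ii), send the token of each tree edge along its walk, from the host of
the child to the host of the parent.  Record each step at the vertex to which
it is charged.  A vertex stores at most \(b\) step records and a bounded
number of other tokens.
\end{proof}

The tree must next be made to describe the adjacency relation.  As
in~\cite[Lemma~5.1]{Kal26}, interfaces are named by actual vertices, and a
vertex used at a node is also used at the child containing it.  We select one
vertex per class instead of a row basis.  Fix \(K=2^w\), where \(w\) is the
width bound of Theorem~\ref{thm:routed-rank} for the given \(k\).

Every vertex \(v\) places in its certificate a \emph{tag}
\[
 \bigl(\id(v),\ \pos(v),\ J(v),\ \heir(v),\ A(v)\bigr),
\]
and checks its first two entries.  Here \(J(v)\) is an interval,
\(\heir(v)\) is an identifier, and \(A(v)\) is a set of at most \(2K\)
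identifiers.  A pair of vertices \(u,v\) is \emph{listed} if
\(\id(u)\in A(v)\) or \(\id(v)\in A(u)\).  The label of each node \(t\)
contains a \emph{frame} \(R_t\) of at most \(K\) tags.  Throughout,
\(t_1,t_2\) denote the children of an inner node \(t\).  The first two tests
are performed by the hosts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
  \item The frame of a leaf consists of the tag of that vertex.  At an inner
        node, \(R_t\subseteq R_{t_1}\cup R_{t_2}\).  The frame of the root is
        empty.
  \item If \(a\in(R_{t_1}\cup R_{t_2})\setminus R_t\), then \(J(a)=I_t\).  If
        in addition \(t\) is not the root, then \(\heir(a)\) identifies a
        member of \(R_t\).
\end{enumerate}
By (F1), all tags in frames are genuine, and we regard \(R_t\) as a subset of
\(V_t\).  A vertex \(v\) belongs to the frames on an initial segment of its
path to the root.  It \emph{retires} at the next node, which we call \(t(v)\).

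For a nonroot node \(t\), define \(\ell_t\colon V_t\to R_t\) as follows.  At a
leaf it is the identity.  For \(v\in V_{t_i}\), put \(a=\ell_{t_i}(v)\), and
let \(\ell_t(v)\) be \(a\) if \(a\in R_t\) and the heir of \(a\) otherwise.
The certificates now describe a graph \(G^*\) on \(V(G)\).  For
\(u\in V_{t_1}\) and \(v\in V_{t_2}\), set
\[
 uv\in E(G^*)\quad\Longleftrightarrow\quad
 \text{the pair }\ell_{t_1}(u),\ell_{t_2}(v)\text{ is listed}.
\tag{6.2}\label{eq:decoded}
\]
Two more tests compare this graph with the network.
\begin{enumerate}[label=\textup{(F\arabic*)},start=3]
  \item Every vertex \(v\) examines each neighbour \(u\).  If
        \(\pos(v)\notin J(u)\), then \(v\) must have a neighbour with
        identifier \(\heir(u)\).  If \(\pos(v)\in J(u)\) and
        \(\pos(u)\in J(v)\), then the pair \(u,v\) must be listed.
  \item The label of \(t\) contains the numbers \(m_t(a)=|\ell_t^{-1}(a)|\)
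        for \(a\in R_t\), the number \(e_t\) of edges of \(G^*[V_t]\), and the
        sum \(d_t\) of the degrees in \(G\) of the vertices of \(V_t\).  At
        the root, \(2e_t=d_t\).
\end{enumerate}
The numbers in (F4) are checked directly at a leaf.  At an inner node they are
checked against the labels of the children: the values \(m_t(a)\) and \(d_t\)
are sums, and
\[
 e_t=e_{t_1}+e_{t_2}
 +\sum_{\substack{a\in R_{t_1},\ b\in R_{t_2}\\ a,b\text{ listed}}}
 m_{t_1}(a)\,m_{t_2}(b).
\]

\begin{lemma}[Soundness of frames]\label{lem:sound}
If the test of Lemma~\ref{lem:virtual} and the tests \textup{(F1)--(F4)}
succeed, then \(G^*=G\).
\end{lemma}

\begin{proof}
Let \(uv\in E(G)\), with \(u\in V_{t_1}\) and \(v\in V_{t_2}\).  Suppose that
\(u\notin R_{t_1}\).  Then \(t(u)\) lies in the subtree of \(t_1\), so
\(\pos(v)\notin J(u)\) by (F2).  By (F3), \(v\) is adjacent to the heir \(u'\)
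of \(u\).  This vertex belongs to \(V_{t_1}\), satisfies
\(\ell_{t_1}(u')=\ell_{t_1}(u)\), and retires strictly above \(t(u)\).
Repeating the replacement, first on this side and then on the other, shows
that \(a=\ell_{t_1}(u)\) and \(b=\ell_{t_2}(v)\) are adjacent in \(G\).

Both \(a\) and \(b\) retire at or above \(t\).  Hence \(\pos(a)\in J(b)\) and
\(\pos(b)\in J(a)\), and (F3) shows that the pair is listed.  By
\eqref{eq:decoded}, \(uv\in E(G^*)\).  We have proved
\(E(G)\subseteq E(G^*)\), and (F4) says that these sets have the same size.
\end{proof}

\begin{lemma}[Existence of coherent frames]\label{lem:complete}
Every rank decomposition of width at most \(w\) admits tags and frames that
pass \textup{(F1)--(F4)}.  The tags and the node labels have
\(O(K^2\log n)\) bits.
\end{lemma}

\begin{proof}
At a nonroot node \(t\), let \(R_t\) contain the vertex of least identifier
from each class at \(t\).  Such a vertex is also least in its class at the
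child containing it.  With the empty frame at the root, (F1) holds.  For a
vertex \(v\) retiring at \(t\), put \(J(v)=I_t\), and let \(A(v)\) consist of
the identifiers of its neighbours in \(R_{t_1}\cup R_{t_2}\).  Let its heir be
the member of \(R_t\) in its class, or \(v\) itself if \(t\) is the root.
Then (F2) holds, and \(\ell_t\) sends each vertex to the representative of its
class.

Let \(a\in R_{t_1}\) and \(b\in R_{t_2}\).  If they are listed, they are
adjacent.  Conversely, suppose that they are adjacent.  Both retire on the
path from \(t\) to the root, say with \(t(a)\) not above \(t(b)\).  Then \(b\)
belongs to the frame of a child of \(t(a)\), so \(\id(b)\in A(a)\).  Thus such
a pair is listed exactly when it is adjacent.  It follows that \(G^*=G\), and
(F4) holds with the true counts.

For (F3), consider an edge \(uv\).  If \(\pos(v)\notin J(u)\), then \(v\) is
outside \(V_{t(u)}\), where \(u\) and its heir have the same neighbours.  If
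\(\pos(v)\in J(u)\) and \(\pos(u)\in J(v)\), then both vertices retire at or
above their least common ancestor.  They belong to the frames of its two
children, so they are listed by the preceding paragraph.  Finally, a tag has
\(O(K\log n)\) bits, and a frame contains at most \(K\) tags.
\end{proof}

The remaining ingredient is the finite-state evaluation of \(\CMSO\).  A
\emph{\(K\)-term} is a binary tree describing a graph with colours in
\([K]=\{1,\ldots,K\}\).  A leaf creates one vertex of colour \(1\) with an
input label.  An inner node takes the disjoint union of its two arguments,
adds all edges between colour \(i\) in the first and colour \(j\) in the
second for the pairs \((i,j)\) in a specified subset of \([K]^2\), and then
recolours each argument by a specified map \([K]\to[K]\).  A set of vertices
is specified by one extra bit at every leaf.

\begin{theorem}[Finite-state evaluation~\cite{CMR00,CE12}]\label{thm:automaton}
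For every \(K\) and every \(\CMSO\) formula \(\psi(X)\), there is a
deterministic bottom-up finite tree automaton that accepts a \(K\)-term with a
specified set \(X\) if and only if the graph it describes satisfies
\(\psi(X)\).
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is the case of part (ii) with zero weights and \(X=\varnothing\).
For (ii), Courcelle and Oum give a \(\CMSO\) sentence \(\chi_k\) that holds
exactly in the graphs of rank-width at most \(k\)~\cite{CO07}.  Take the
automaton of Theorem~\ref{thm:automaton} for
\(\psi(X)=\chi_k\wedge\varphi(X)\).

Run the test of Lemma~\ref{lem:virtual} and the tests (F1)--(F4).  Number the
members of each frame by increasing identifier, and order siblings by their
intervals.  The listed pairs and the heirs then specify an operation at every
inner node, which its host can compute.  At the root all vertices are
recoloured \(1\).  The tree thereby becomes a \(K\)-term for \(G^*\).

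Add three entries to the label of each node \(t\): the state reached on
\(X\cap V_t\), the weight of \(X\cap V_t\), and a table \(\mu_t\).  For a
state \(q\), the entry \(\mu_t(q)\) is the maximum weight of a subset of
\(V_t\) on which the subterm reaches \(q\), or \(-\infty\) if there is none.
A leaf checks these entries from its input.  An inner node checks the
transition, the sum of the weights, and the equations
\[
 \mu_t(q)=\max\bigl\{\mu_{t_1}(q_1)+\mu_{t_2}(q_2):
 \text{the transition at \(t\) sends }(q_1,q_2)\text{ to }q\bigr\}.
\]
The root checks that its state is accepting and that the weight of \(X\)
equals the largest table entry at an accepting state.

If all vertices accept, then \(G^*=G\) by Lemma~\ref{lem:sound}.  Induction up
the tree shows that all the entries are correct, so property (ii) holds.
Conversely, if property (ii) holds, use the routed decomposition of
Theorem~\ref{thm:routed-rank}, the frames of Lemma~\ref{lem:complete}, and the
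true entries.  Every test succeeds.  Each label has \(O(\log n)\) bits, and
the routing cost depends only on \(k\).  Lemma~\ref{lem:virtual}(ii) therefore
gives certificates of \(O(\log n)\) bits.
\end{proof}

\section{From bounded rank-width to a dichotomy}

A \emph{vertex-minor} of a graph is obtained by deleting vertices and
complementing the subgraphs induced by neighbourhoods.  A \emph{circle graph}
is an overlap graph of intervals: two intervals are adjacent when they
intersect and neither contains the other.  We use three known results.

\begin{theorem}[Vertex-minor theorems]\label{thm:vm}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item For every graph \(F\), some \(\CMSO\) sentence expresses the existence
        of a vertex-minor isomorphic to \(F\)~\cite{CO07}.
  \item Graphs of bounded rank-width are well-quasi-ordered by the
        vertex-minor relation~\cite{Oum08}.
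  \item For every circle graph \(F\), every graph of sufficiently large
        rank-width has a vertex-minor isomorphic to \(F\)~\cite{GKMW23}.
\end{enumerate}
\end{theorem}

The lower bound is a cut-and-paste argument of the kind used in~\cite{GS16}.

\begin{lemma}[Circle graphs need large certificates]\label{lem:lower}
There is an \(\MSO\) property of labelled graphs that has no proof-labelling
scheme of size \(o(\sqrt n)\), even when the network is promised to be a
circle graph.
\end{lemma}

\begin{proof}
For \(m\geq2\), put \(n=2m(m+1)\).  Let the vertices be \(0,\ldots,n-1\), with
\(i\) adjacent to \(j\) when \(0<|i-j|\leq m\).  This is the overlap graph of
the intervals \([i,i+m+\frac12]\).  Label \(i\) by
\(\lfloor i/m\rfloor\bmod3\) and by an arbitrary bit.

Call the vertices with a common value of \(\lfloor i/m\rfloor\) a block.
Blocks are cliques, and all other edges join consecutive blocks.  The labels
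therefore tell whether a neighbour lies in the same, the next, or the previous
block.  Inside a block, \(i<j\) holds exactly when some vertex of the next
block is adjacent to \(j\) but not to \(i\), or some vertex of the previous
block is adjacent to \(i\) but not to \(j\).  Now \(i+m\) is the last
neighbour of \(i\) in the next block.  The vertex \(i+1\) is the successor of
\(i\) in its block if there is one, and otherwise its first neighbour in the
next block.  So both shifts are first-order definable, independently of \(m\).

By transitive closure, \(\MSO\) expresses that \(j-i\) is a positive multiple
of both \(m\) and \(m+1\).  This means that \(j=i+n/2\).  Hence one sentence
says, for all \(m\), that the string of bits has the form \(xx\).

Fix the identifiers, and suppose that certificates of at most \(s\) bits
suffice.  Only \(2m\) vertices have a neighbour in the other half of the
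graph.  If \(2m(s+1)<m(m+1)\), then two distinct strings \(xx\) and \(yy\)
have accepted certificates that agree on these vertices.  On the input \(xy\),
use the former certificates in the first half and the latter in the second.
Every vertex has a view that it accepts, a contradiction.  Thus
\(s\geq(m-1)/2\).
\end{proof}

\begin{theorem}[Certification dichotomy]\label{thm:dichotomy}
For a class \(\mathcal C\) closed under isomorphism and vertex-minors, the
following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item \(\mathcal C\) has bounded rank-width;
  \item for every \(\CMSO\) sentence \(\varphi\) on labelled graphs, the
        property ``\(G\in\mathcal C\) and \(G\models\varphi\)'' has a
        proof-labelling scheme of size \(O(\log n)\);
  \item every \(\MSO\) property of labelled graphs has a proof-labelling
        scheme of size \(o(\sqrt n)\) under the promise \(G\in\mathcal C\).
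\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that \(\mathcal C\) has rank-width at most \(k\).  Consider the graphs
outside \(\mathcal C\) all of whose vertex-minors with fewer vertices belong
to \(\mathcal C\).  Adding a vertex raises rank-width by at most one, so they
have rank-width at most \(k+1\).  Two of them of different sizes are
incomparable, so by Theorem~\ref{thm:vm}(b) there are finitely many.  By
Theorem~\ref{thm:vm}(a), membership in \(\mathcal C\) is \(\CMSO\)-definable,
and Theorem~\ref{thm:main} gives (ii).

Clearly (ii) implies (iii).  If (i) fails, then \(\mathcal C\) contains all
circle graphs by Theorem~\ref{thm:vm}(c), and (iii) fails by
Lemma~\ref{lem:lower}.
\end{proof}

\section{Conclusion}

Logarithmic certificates suffice for every \(\CMSO\) property at bounded
rank-width, including the optimality of weighted solutions.  The reason is
structural.  Although a given rank decomposition may be badly placed in the
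network, another one of bounded width can be routed at bounded cost.  Linear
torsos keep the new traffic at each level bounded, two routes reduce the
inherited traffic, and common neighbours relay messages for dense classes
without storing them.  Coherent frames then reduce the verification of all
non-edges to a single count.

Two limitations remain.  The routed decomposition has width exponential in
the rank-width, and we do not know whether a polynomial bound is possible.
Also, the scheme certifies an exact bound on rank-width because that bound is
\(\CMSO\)-definable.  For clique-width it gives completeness on all graphs of
clique-width at most \(k\), but it does not certify that value exactly.

\end{document}
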